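\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,esint}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{mm}{Theorem (Modica--Mortola)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fb}{\overline{\mathscr{F}}}
\newcommand{\Eb}{\bar{\mathscr{E}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\Err}{\mathrm{Err}}

\begin{document}

\title[Homogenization of Diffuse Interface Energies]{Diffuse Interface Energies with Microscopic Heterogeneities: Homogenization by Mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Morfe and Wagner on the $\Gamma$-limit of Allen--Cahn energies whose stationary ergodic coefficients oscillate far below the interface width. Mollifying a phase field at a small fraction of that width produces a competitor for the homogenized energy, and mollifying and adding the corrector leads back. Each operation increases the energy by at most a factor close to one, so the result follows from the Modica--Mortola theorem and a union bound. The argument uses no cell problems and no elliptic regularity. It also removes the nondegeneracy and smoothness assumptions on the potential.
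\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sharp interface limit of the heterogeneous Allen--Cahn energy
\begin{equation}\label{E: energy}
\F_{\epsilon,\delta}(u;U)=\int_U\left(\frac{\epsilon}{2}\,a(\delta^{-1}x)\nabla u\cdot\nabla u+\frac1\epsilon\,\theta(\delta^{-1}x)W(u)\right)dx
\end{equation}
for $\delta\ll\epsilon$. The coefficients $a$ and $\theta$ are stationary and ergodic, $W$ has wells at $\pm1$, and the energy equals $+\infty$ on $L^1(U)\setminus H^1(U)$.

Sending $\delta\to0$ first leads to the functional $\Fb_\epsilon$ in which $a$ and $\theta$ are replaced by the homogenized matrix $\bar a$ and the mean $\bar\theta$. Sending $\epsilon\to0$ afterwards leads to
\begin{equation*}
\Eb(u;U)=\sigma_W\int_{U\cap\partial^*\{u=1\}}\sqrt{\bar\theta\,\bar a n\cdot n}\;d\mathcal H^{d-1},
\qquad \sigma_W=\int_{-1}^1\sqrt{2W},
\end{equation*}
where $n$ is the unit normal and $\Eb(u;U)=+\infty$ unless $u\in BV(U;\{-1,1\})$. Morfe and Wagner \cite{MW1} proved that $\Eb$ is also the joint limit, provided the medium fails to homogenize on a given cube of side $\epsilon$ only with probability $o(\epsilon^d)$. In \cite{MW2} they showed that some such condition is needed.

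Their proof reduces $\Gamma$-convergence to planar cell problems through an integral representation theorem. It then compares heterogeneous and homogenized minimizers on cubes of size $\epsilon$. This step uses the De Giorgi--Nash--Moser, Meyers, and Schauder estimates, a clearing-out lemma, and a linearization at the wells. A separate ergodic argument supplies the upper bound.

We instead compare $\F_{\epsilon,\delta}$ with $\Fb_\epsilon$ on arbitrary phase fields, using two explicit smoothing operators at a scale $\eta\epsilon$ with $\eta$ small. The comparison requires only integration by parts and the inequalities of Cauchy--Schwarz and Jensen.

\subsection{Assumptions}\label{S: assumptions}
As in \cite{MW1}, $a(x,\omega)=A(\tau_x\omega)$ and $\theta(x,\omega)=\Theta(\tau_x\omega)$, where $\{\tau_x\}_{x\in\R^d}$ is a measurable, measure-preserving, ergodic group action on a probability space $(\Omega,\mathcal F,\PP)$. The matrix $a$ is symmetric, and there are positive constants such that, almost surely,
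\begin{equation}\label{E: bounds}
\lambda\,\mathrm{Id}\le a\le\Lambda\,\mathrm{Id},\qquad\theta_*\le\theta\le\theta^*\qquad\text{a.e. in }\R^d.
\end{equation}
We put $\bar\theta=\mathbb E[\Theta]$.

The potential $W:\R\to[0,\infty)$ is continuous, vanishes exactly at $\pm1$, and satisfies $\liminf_{|t|\to\infty}|t|^{-p}W(t)>0$ for some $p\ge2$. We also assume that
\begin{equation}\label{E: lipschitz}
\sqrt W\ \text{is Lipschitz on }[-1,1].
\end{equation}

In \cite{MW1}, $W$ is required to be $C^2$ near $[-1,1]$ and to vanish to finite order at the wells. The first of these requirements already implies \eqref{E: lipschitz}, by a classical argument. Choose $h,M>0$ such that $|W''|\le M$ on $[-1-h,1+h]$ and $|W'|\le Mh$ on $[-1,1]$. Taylor's formula at $t\in[-1,1]$ with increment $-W'(t)/M$ gives $0\le W(t)-W'(t)^2/(2M)$. Hence $|(\sqrt W)'|\le\sqrt{M/2}$ on $(-1,1)$. Appendix \ref{A: continuous} shows that even \eqref{E: lipschitz} can be dropped.

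\subsection{Main Result}
The hypotheses of the theorem are expressed through the usual correctors \cite[Lemma 1]{GNO}. These are scalar fields $\phi_i$ and skew-symmetric matrix fields $\sigma_i=(\sigma_{ijk})_{j,k}$, for $1\le i\le d$. They belong to $H^1_{\rm loc}(\R^d)$ almost surely, have jointly stationary mean-zero gradients, and satisfy
\begin{equation}\label{E: helmholtz}
a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot\sigma_i,\qquad(\nabla\cdot\sigma_i)_j=\sum_k\partial_k\sigma_{ijk}.
\end{equation}
The constant matrix $\bar a$ is symmetric, and $\lambda\,\mathrm{Id}\le\bar a\le\Lambda\,\mathrm{Id}$. Following \cite{MW1}, let
\begin{align*}
\Sub_x(r)&=\sup_{R\ge r}\frac1R\bigg(\fint_{Q_R(x)}\Big|(\phi,\sigma)-\fint_{Q_R(x)}(\phi,\sigma)\Big|^2\bigg)^{1/2},\\
\Osc_x(r)&=\sup_{R\ge r}\frac1R\|\theta-\bar\theta\|_{H^{-1}(Q_R(x))},
\end{align*}
where $\|f\|_{H^{-1}(Q)}=\sup\{\fint_Qfg\mid g\in H^1_0(Q),\ \fint_Q|\nabla g|^2\le1\}$. The laws of these quantities do not depend on $x$.

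We measure $\Gamma$-convergence with the same metric as \cite{MW1}; see \cite[Chapter 10]{DM}. Given a dense sequence $(f_i)$ in $L^1(U)$, it is
\begin{equation}\label{E: metric}
\begin{gathered}
d_\Gamma(\mathscr G,\mathscr H)=\sum_{i,k\ge1}2^{-i-k}\big|\arctan\mathscr G^{[i,k]}-\arctan\mathscr H^{[i,k]}\big|,\\
\text{where}\quad\mathscr G^{[i,k]}=\inf_{u\in L^1(U)}\big(\mathscr G(u)+k\|u-f_i\|_{L^1(U)}\big).
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{MW1}}]\label{T: main}
Let $a$, $\theta$, and $W$ be as in Section \ref{S: assumptions}. Suppose that the scale $\delta=\delta(\epsilon)$ satisfies, for every $\nu>0$,
\begin{equation}\label{E: hypothesis}
\lim_{\epsilon\to0}\epsilon^{-d}\Big(\PP\{\Sub_0(\epsilon/\delta)>\nu\}+\PP\{\Osc_0(\epsilon/\delta)>\nu\}\Big)=0.
\end{equation}
Then, for every bounded Lipschitz open set $U\subseteq\R^d$ and every $\kappa>0$,
\begin{equation*}
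\lim_{\epsilon\to0}\PP\big\{d_\Gamma\big(\F_{\epsilon,\delta(\epsilon)}(\cdot\,;U),\Eb(\cdot\,;U)\big)>\kappa\big\}=0.
\end{equation*}
\end{theorem}

The two corollaries of this theorem in \cite{MW1} come out of the same argument.

\begin{corollary}\label{C: almost sure}
Let $\epsilon_j\to0$ and $\delta_j>0$ be such that, for every $\nu>0$,
\begin{equation*}
\sum_j\epsilon_j^{-d}\Big(\PP\{\Sub_0(\epsilon_j/\delta_j)>\nu\}+\PP\{\Osc_0(\epsilon_j/\delta_j)>\nu\}\Big)<\infty.
\end{equation*}
Then, with probability one, $d_\Gamma(\F_{\epsilon_j,\delta_j}(\cdot\,;U),\Eb(\cdot\,;U))\to0$ for all bounded Lipschitz open sets $U$.
\end{corollary}

\begin{corollary}\label{C: periodic}
Let $a$ and $\theta$ be deterministic and satisfy \eqref{E: bounds}, and let each be either periodic or uniformly almost periodic. If $\epsilon_j\to0$ and $\delta_j/\epsilon_j\to0$, then $\F_{\epsilon_j,\delta_j}(\cdot\,;U)$ $\Gamma$-converges to $\Eb(\cdot\,;U)$ for every bounded Lipschitz open set $U$.
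\end{corollary}

\subsection{Outline of the Paper}
Section \ref{S: proof} states three intermediate results and deduces Theorem \ref{T: main} from them. The two deterministic ones are proved in Section \ref{S: relative}, and the probabilistic one in Section \ref{S: averaging}. This completes the proof. Section \ref{S: periodic} treats Corollary \ref{C: periodic}, and Appendix \ref{A: continuous} treats continuous potentials.

\subsection{Related Literature}
To our knowledge, \cite{MW1} contains the only earlier proof of Theorem \ref{T: main}. From it we take the formulation, the principle that errors must be estimated relative to the energy, and the final union bound. None of its results is used. We do not reprove its additional result that the upper bound holds without \eqref{E: hypothesis}.

\subsubsection{Allen--Cahn Energies}
The closest precursor of our lower bound is due to Ansini, Braides, and Chiad\`o Piat \cite{ABC}. They replaced the phase field by its local averages, for a periodic gradient term and under the restriction $\delta\ll\epsilon^{3/2}$. Their method was adapted to Ambrosio--Tortorelli energies in \cite{BEMZ}.

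For oscillating potentials and constant $a$, comparison with the averaged potential through the Poincar\'e inequality goes back to Braides and Zeppieri \cite{BZ}. Cristoferi, Fonseca, and Ganedi \cite{CFG} reached the full range $\delta\ll\epsilon$ in the periodic case. Wojtowytsch \cite{Woj} gave a short proof for more regular potentials, and also treated the random checkerboard for $\delta\ll\epsilon^{1+2/d}$. Our handling of the potential term is of the same kind.

\subsubsection{Elliptic Homogenization}
Inequality \eqref{E: jensen} below is a smoothly weighted form of the coarse-graining inequality of Armstrong and Kuusi \cite{AK}. We prove it by the classical device of testing against the corrected flux, written with $\sigma$ as in \cite{JKO,GNO}. The competitor \eqref{E: two scale} is a variant of the smoothed two-scale expansion; see Zhikov and Pastukhova \cite{ZP}. The contribution here is the observation that these tools, applied at scale $\eta\epsilon$, give both $\Gamma$-convergence inequalities with purely multiplicative errors.

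\subsection{Notation and Terminology}
The open cube of side $r$ centered at $x$ is $Q_r(x)$, and $Q_r=Q_r(0)$. We write $|\xi|_a^2=a\xi\cdot\xi$, $\phi_\xi=\sum_i\xi_i\phi_i$, and $\sigma_\xi=\sum_i\xi_i\sigma_i$. The truncation $T(t)=\max\{-1,\min\{t,1\}\}$ does not increase any of our energies. Constants $C$ depend only on $d$, the bounds in \eqref{E: bounds}, and the Lipschitz constant in \eqref{E: lipschitz}.

Fix an even function $\chi\in C_c^\infty(Q_1)$ with $\int\chi^2=1$. For a length $\ell>0$, which will be clear from the context, set
\begin{equation*}
\rho(x)=\ell^{-d}\chi(x/\ell)^2,\qquad\langle f\rangle_y=\int\rho(x-y)f(x)\,dx=(\rho*f)(y).
\end{equation*}

\section{Proof of Theorem \ref{T: main}}\label{S: proof}

Keep $\bar a$ and $\bar\theta$ fixed. By a \emph{medium} we mean a deterministic quadruple $\m=(a,\theta,\phi,\sigma)$ satisfying \eqref{E: bounds} and \eqref{E: helmholtz}, with $a$ symmetric, $\sigma_i$ skew-symmetric, and $\phi,\sigma\in H^1_{\rm loc}$. Its energy $\F^\m_\epsilon$ is \eqref{E: energy} with $\delta=1$. For each $\delta>0$,
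\begin{equation*}
\m^\delta=\big(a(\cdot/\delta),\,\theta(\cdot/\delta),\,\delta\phi(\cdot/\delta),\,\delta\sigma(\cdot/\delta)\big)
\end{equation*}
is again a medium, and its energy is $\F_{\epsilon,\delta}$. We measure the homogenization error at the point $y$ and the scale $\ell$ by
\begin{equation*}
\Err^\m_y(\ell)=\frac1\ell\bigg(\fint_{Q_\ell(y)}\Big|(\phi,\sigma)-\fint_{Q_\ell(y)}(\phi,\sigma)\Big|^2\bigg)^{1/2}+\big|\langle\theta\rangle_y-\bar\theta\big|.
\end{equation*}
A change of variables gives
\begin{equation}\label{E: scaling}
\Err^{\m^\delta}_y(\ell)=\Err^\m_{y/\delta}(\ell/\delta).
\end{equation}

\begin{definition}
Let $\epsilon>0$ and $0<\eta\le1$. A medium $\m$ is \emph{$(\epsilon,\eta)$-good} on a set $B\subseteq\R^d$ if $\Err^\m_y(\eta\epsilon)\le\eta$ for every $y\in B$.
\end{definition}

The heart of the proof is the following two-sided comparison. Its constant does not depend on the domain.

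\begin{theorem}\label{T: comparison}
Let $V$ be a bounded open set and $V^+=V+Q_{\eta\epsilon}$. Suppose that $\m$ is $(\epsilon,\eta)$-good on $V^+$.
\begin{itemize}
\item[(i)] For every $u\in H^1(V^+;[-1,1])$, there is a $v\in H^1(V;[-1,1])$ with
\begin{equation*}
\Fb_\epsilon(v;V)\le(1+C\eta)\F^\m_\epsilon(u;V^+),\qquad\|u-v\|^2_{L^2(V)}\le C\epsilon\,\F^\m_\epsilon(u;V^+).
\end{equation*}
\item[(ii)] For every $v\in H^1(V^+;[-1,1])$, there is a $u\in H^1(V;[-1,1])$ with
\begin{equation*}
\F^\m_\epsilon(u;V)\le(1+C\eta)\Fb_\epsilon(v;V^+),\qquad\|u-v\|^2_{L^2(V)}\le C\epsilon\,\Fb_\epsilon(v;V^+).
\end{equation*}
\end{itemize}
\end{theorem}

This transfers the Modica--Mortola theorem to any sequence of increasingly good media.

\begin{prop}\label{P: gamma}
Let $U$ be a bounded Lipschitz open set and $B$ an open ball containing $\overline U$. Suppose that $\epsilon_j,\eta_j\to0$ and that $\m_j$ is $(\epsilon_j,\eta_j)$-good on $B$. Then $\F^{\m_j}_{\epsilon_j}(\cdot\,;U)$ converges to $\Eb(\cdot\,;U)$, both in the sense of $\Gamma$-convergence in $L^1(U)$ and with respect to $d_\Gamma$.
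\end{prop}

Probability enters only in the next estimate.

\begin{prop}\label{P: union}
Let $\m$ be the random medium of Section \ref{S: assumptions} and let $B$ be a ball. For every $\eta\in(0,\frac12]$, there is a $\nu>0$ such that, for all $\epsilon\in(0,1]$ and $\delta>0$,
\begin{multline*}
\PP\{\m^\delta\text{ is not $(\epsilon,\eta)$-good on }B\}\\
\le C_B\,\epsilon^{-d}\Big(\PP\{\Sub_0(\epsilon/\delta)>\nu\}+\PP\{\Osc_0(\epsilon/\delta)>\nu\}\Big),
\end{multline*}
where $C_B$ depends only on $B$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T: main}]
Fix $U$, $\kappa$, and an open ball $B\supset\overline U$. There is an $\eta\in(0,\frac12]$ such that
\begin{equation*}
d_\Gamma\big(\F^\m_\epsilon(\cdot\,;U),\Eb(\cdot\,;U)\big)\le\kappa
\end{equation*}
for every $\epsilon\le\eta$ and every medium $\m$ that is $(\epsilon,\eta)$-good on $B$. Otherwise, counterexamples for $\eta_j=1/j$ would contradict Proposition \ref{P: gamma}. Thus, for $\epsilon\le\eta$, the event in Theorem \ref{T: main} is contained in the event estimated in Proposition \ref{P: union}. By \eqref{E: hypothesis}, its probability tends to zero.
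\end{proof}

\begin{proof}[Proof of Corollary \ref{C: almost sure}]
By Proposition \ref{P: union} and the Borel--Cantelli lemma, the following holds with probability one: for every integer $N\ge2$ and every ball $B$ of integer radius centered at the origin, $\m^{\delta_j}$ is $(\epsilon_j,1/N)$-good on $B$ for all large $j$. On this event, given $U$, choose such a ball $B\supset\overline U$. We may then let $N=N_j\to\infty$ slowly and apply Proposition \ref{P: gamma}.
\end{proof}

\section{Relative Energy Estimates}\label{S: relative}

This section is deterministic.

\subsection{Estimates on a Single Cube}
The next lemma replaces Jensen's inequality for the gradient term.

\begin{lemma}\label{L: cube}
Suppose that $\Err^\m_y(\ell)\le\eta\le1$. Then, for all $\xi\in\R^d$ and $f\in H^1(Q_\ell(y))$,
\begin{align}
\big\langle|\xi+\nabla\phi_\xi|_a^2\big\rangle_y^{1/2}&\le(1+C\eta)\,|\xi|_{\bar a},\label{E: corrector energy}\\
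\big|\langle\nabla f\rangle_y\big|_{\bar a}&\le(1+C\eta)\,\big\langle|\nabla f|_a^2\big\rangle_y^{1/2}.\label{E: jensen}
\end{align}
\end{lemma}

\begin{proof}
Take $y=0$ and omit it from the notation. Subtracting constants, we may assume that $\phi$ and $\sigma$ have mean zero on $Q_\ell$. Since $|\nabla\rho|\le C\ell^{-1-d/2}\sqrt\rho$, the Cauchy--Schwarz inequality gives, for $h\in L^2(Q_\ell)$,
\begin{equation}\label{E: kernel}
\int|\nabla\rho|\,|(\phi_\xi,\sigma_\xi)|\,|h|\le\frac C\ell\bigg(\fint_{Q_\ell}|(\phi_\xi,\sigma_\xi)|^2\bigg)^{1/2}\langle h^2\rangle^{1/2}\le C\eta|\xi|\,\langle h^2\rangle^{1/2}.
\end{equation}

Let $q=a(\xi+\nabla\phi_\xi)$. By \eqref{E: helmholtz} and an integration by parts,
\begin{equation*}
\big\langle(q-\bar a\xi)\cdot\nabla f\big\rangle=-\int\sum_{j,k}(\sigma_\xi)_{jk}\,\partial_k\rho\,\partial_jf.
\end{equation*}
Indeed, for smooth $f$ the term containing $\nabla^2f$ vanishes because $\sigma_\xi$ is skew-symmetric, and the general case follows by density. Hence \eqref{E: kernel} and ellipticity yield
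\begin{equation}\label{E: flux}
\big|\langle q\cdot\nabla f\rangle-\bar a\xi\cdot\langle\nabla f\rangle\big|\le C\eta\,|\xi|_{\bar a}\,\big\langle|\nabla f|_a^2\big\rangle^{1/2}.
\end{equation}

To prove \eqref{E: corrector energy}, denote its left-hand side by $X$ and apply \eqref{E: flux} to $f=\xi\cdot x+\phi_\xi$. By \eqref{E: kernel} with $h=1$, we have $|\langle\nabla\phi_\xi\rangle|=|\int\phi_\xi\nabla\rho|\le C\eta|\xi|$. Therefore
\begin{equation*}
X^2=\langle q\cdot\nabla f\rangle\le(1+C\eta)|\xi|_{\bar a}^2+C\eta|\xi|_{\bar a}X,
\end{equation*}
which implies $X\le(1+C\eta)|\xi|_{\bar a}$.

To prove \eqref{E: jensen}, let $f$ be arbitrary and choose $\xi=\langle\nabla f\rangle$. By Cauchy--Schwarz, $\langle q\cdot\nabla f\rangle\le X\langle|\nabla f|_a^2\rangle^{1/2}$. Thus \eqref{E: flux} and \eqref{E: corrector energy} give
\begin{equation*}
|\xi|_{\bar a}^2=\bar a\xi\cdot\langle\nabla f\rangle\le(1+C\eta)|\xi|_{\bar a}\big\langle|\nabla f|_a^2\big\rangle^{1/2}.\qedhere
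\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{T: comparison}}
Set $\ell=\eta\epsilon$. Three elementary facts will control the potential term. First, \eqref{E: lipschitz} and Young's inequality give
\begin{equation}\label{E: well}
W(s)\le(1+\eta)W(t)+C\eta^{-1}|s-t|^2\qquad\text{for }s,t\in[-1,1].
\end{equation}
Second, since $\bar\theta$ and $\langle\theta\rangle_y$ are at least $\theta_*$ and differ by at most $\eta$,
\begin{equation}\label{E: theta}
\bar\theta\le(1+C\eta)\langle\theta\rangle_y\quad\text{and}\quad\langle\theta\rangle_y\le(1+C\eta)\bar\theta\qquad\text{for }y\in V^+.
\end{equation}
Third, for $f\in H^1(V^+)$,
\begin{equation}\label{E: poincare}
\int_V\Big(\big\langle|f-\langle f\rangle_y|^2\big\rangle_y+|f(y)-\langle f\rangle_y|^2\Big)dy\le C\eta^2\epsilon^2\int_{V^+}|\nabla f|^2.
\end{equation}
Indeed, the integrand on the left equals $\int\rho(h)|f(y+h)-f(y)|^2\,dh$, and we have $\int_V|f(y+h)-f(y)|^2\,dy\le|h|^2\int_{V^+}|\nabla f|^2$ for $h\in Q_\ell$.

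\begin{proof}[Proof of (i)]
Let $v(y)=\langle u\rangle_y$ for $y\in V$. Then $|v|\le1$ and $\nabla v(y)=\langle\nabla u\rangle_y$, so \eqref{E: jensen} gives
\begin{equation*}
|\nabla v(y)|_{\bar a}^2\le(1+C\eta)\big\langle|\nabla u|_a^2\big\rangle_y.
\end{equation*}
Next, apply \eqref{E: well} with $s=v(y)$ and $t=u(x)$, and integrate against $\rho(x-y)\theta(x)\,dx$. In view of \eqref{E: theta},
\begin{equation*}
\bar\theta\,W(v(y))\le(1+C\eta)\big\langle\theta W(u)\big\rangle_y+C\eta^{-1}\big\langle|u-\langle u\rangle_y|^2\big\rangle_y.
\end{equation*}
Now integrate both inequalities over $y\in V$. Since $\int_V\langle g\rangle_y\,dy\le\int_{V^+}g$ for $g\ge0$, estimate \eqref{E: poincare} leads to
\begin{equation*}
\Fb_\epsilon(v;V)\le(1+C\eta)\F^\m_\epsilon(u;V^+)+C\eta\epsilon\int_{V^+}|\nabla u|^2.
\end{equation*}
The last term is at most $C\eta\F^\m_\epsilon(u;V^+)$. The bound on $\|u-v\|_{L^2(V)}$ also follows from \eqref{E: poincare}.
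\end{proof}

\begin{proof}[Proof of (ii)]
Let $\xi=\nabla v$, extended by zero outside $V^+$, and let $\mu(y)=\fint_{Q_\ell(y)}\phi$. For $x\in V$, define $u(x)=T(\tilde u(x))$, where
\begin{equation}\label{E: two scale}
\tilde u(x)=\langle v\rangle_x+\psi(x),\qquad\psi(x)=\int\rho(x-y)\,\big(\phi(x)-\mu(y)\big)\cdot\xi(y)\,dy.
\end{equation}
The function $\psi=\phi\cdot(\rho*\xi)-\rho*(\mu\cdot\xi)$ belongs to $H^1(V)$. By the product rule, $\nabla\tilde u=G_1+G_2$ with
\begin{align*}
G_1(x)&=\int\rho(x-y)\big(\xi(y)+\nabla\phi_{\xi(y)}(x)\big)\,dy,\\
G_2(x)&=\int\nabla\rho(x-y)\,\big[\big(\phi(x)-\mu(y)\big)\cdot\xi(y)\big]\,dy.
\end{align*}

\textit{Step 1 (Gradient term).} Jensen's inequality, Fubini's theorem, and \eqref{E: corrector energy}, applied at each $y\in V^+$ with the vector $\xi(y)$, give
\begin{equation*}
\int_V|G_1|_a^2\le\int_{V^+}\big\langle|\xi(y)+\nabla\phi_{\xi(y)}|_a^2\big\rangle_y\,dy\le(1+C\eta)\int_{V^+}|\nabla v|_{\bar a}^2.
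\end{equation*}
Since $\rho+\ell|\nabla\rho|\le C\ell^{-d}\mathbf 1_{Q_\ell}$, the same two tools and the bound $\Err^\m_y(\ell)\le\eta$ give
\begin{equation}\label{E: remainder}
\int_V\big(\ell^{-2}\psi^2+|G_2|^2\big)\le\frac C{\ell^2}\int_{V^+}|\xi(y)|^2\fint_{Q_\ell(y)}|\phi(x)-\mu(y)|^2\,dx\,dy\le C\eta^2\int_{V^+}|\nabla v|^2.
\end{equation}
By the triangle inequality in $L^2$, we conclude that
\begin{equation*}
\int_V|\nabla u|_a^2\le\int_V|\nabla\tilde u|_a^2\le(1+C\eta)\int_{V^+}|\nabla v|_{\bar a}^2.
\end{equation*}

\textit{Step 2 (Potential term).} Because $|v|\le1$, we have $|u(x)-v(y)|\le|\tilde u(x)-v(y)|$. Hence
\begin{equation*}
\int\rho(x-y)|u(x)-v(y)|^2\,dy\le\psi(x)^2+\big\langle|v-\langle v\rangle_x|^2\big\rangle_x.
\end{equation*}
By \eqref{E: remainder} and \eqref{E: poincare}, the integral of the right-hand side over $V$ is at most $C\eta^2\epsilon^2\int_{V^+}|\nabla v|^2$. Apply \eqref{E: well} with $s=u(x)$ and $t=v(y)$, and integrate against $\rho(x-y)\theta(x)\,dy\,dx$ over $V\times V^+$. This yields
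\begin{equation*}
\int_V\theta W(u)\le(1+\eta)\int_{V^+}\langle\theta\rangle_yW(v(y))\,dy+C\eta\epsilon^2\int_{V^+}|\nabla v|^2.
\end{equation*}
Together with \eqref{E: theta} and Step 1, this proves the energy bound. Finally, $|u-v|\le|\psi|+|\rho*v-v|$ on $V$, so the $L^2$ bound follows from \eqref{E: remainder} and \eqref{E: poincare}.
\end{proof}

\subsection{Proof of Proposition \ref{P: gamma}}
We use the following classical result \cite{MM,Modica}; see also \cite{FT} for the compactness statement.

\begin{mm}
Let $V$ be a bounded Lipschitz open set and let $\epsilon_j\to0$. Then $\Fb_{\epsilon_j}(\cdot\,;V)$ $\Gamma$-converges to $\Eb(\cdot\,;V)$ in $L^1(V)$. Moreover, every sequence with $\sup_j\Fb_{\epsilon_j}(v_j;V)<\infty$ is precompact in $L^1(V)$.
\end{mm}

The usual statement has $\bar a=\mathrm{Id}$, and the substitution $x=\bar a^{1/2}x'$ gives the form above. It does not require \eqref{E: lipschitz}. By truncation, recovery sequences can be taken with values in $[-1,1]$.

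\begin{proof}[Proof of Proposition \ref{P: gamma}]
Write $\F_j=\F^{\m_j}_{\epsilon_j}(\cdot\,;U)$.

\textit{Step 1 (Lower bound).} Let $u_j\to u$ in $L^1(U)$. Passing to a subsequence, we may assume that $\F_j(u_j)$ has a finite limit. Then $\int_UW(u_j)\to0$, so $u=\pm1$ a.e.\ by Fatou's lemma. We may therefore replace $u_j$ by $T(u_j)$.

Let $V\Subset U$ be a Lipschitz open set. For large $j$, we have $V+Q_{\eta_j\epsilon_j}\subseteq U$. Theorem \ref{T: comparison}(i) then provides $v_j\to u$ in $L^1(V)$ such that
\begin{equation*}
\Eb(u;V)\le\liminf_j\Fb_{\epsilon_j}(v_j;V)\le\liminf_j\F_j(u_j).
\end{equation*}
Exhausting $U$ by such sets, we obtain $u\in BV(U;\{-1,1\})$ and $\Eb(u;U)\le\liminf_j\F_j(u_j)$.

\textit{Step 2 (Upper bound).} Let $u\in BV(U;\{-1,1\})$. Since $U$ is Lipschitz, $u$ has an extension $f\in BV(\R^d)$ with $|Df|(\partial U)=0$ \cite[Definition 3.20 and Proposition 3.21]{AFP}. By the coarea formula, there is a $t\in(0,1)$ such that $\{f>t\}$ has finite perimeter, none of which lies on $\partial U$. Let $\hat u$ equal $1$ on this set and $-1$ elsewhere. Then $\hat u=u$ in $U$ and $|D\hat u|(\partial U)=0$.

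Let $U'$ be a Lipschitz open set with $\overline U\subset U'\subseteq B$, and let $v_j\in H^1(U';[-1,1])$ be a recovery sequence for $\Eb(\hat u;U')$. Theorem \ref{T: comparison}(ii), applied with $V=U$ for large $j$, provides $u_j\to u$ in $L^1(U)$ such that
\begin{equation*}
\limsup_j\F_j(u_j)\le\limsup_j\Fb_{\epsilon_j}(v_j;U')\le\Eb(\hat u;U').
\end{equation*}
As $U'$ shrinks to $\overline U$, the right-hand side tends to $\Eb(u;U)$. A diagonal argument gives a recovery sequence for $u$.

\textit{Step 3 (The metric).} Fix $i$ and $k$ in \eqref{E: metric}. Recovery sequences show that $\limsup_j\F_j^{[i,k]}\le\Eb^{[i,k]}<\infty$. Almost minimizers for $\F_j^{[i,k]}$ therefore have bounded energy. Since $\Fb_{\epsilon_j}(\cdot\,;U)\le C\F_j$, they are precompact in $L^1(U)$, and Step 1 gives $\liminf_j\F_j^{[i,k]}\ge\Eb^{[i,k]}$. Each term in the series \eqref{E: metric} thus tends to zero, and so does the sum, by dominated convergence.
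\end{proof}

\section{Averaging}\label{S: averaging}

It remains to cover $B$ by cubes of side $\epsilon$ and apply a union bound.

\begin{proof}[Proof of Proposition \ref{P: union}]
Let $R=\epsilon/\delta$. We claim that
\begin{equation}\label{E: subcube}
\Err^\m_y(\eta R)\le C_0\,\eta^{-1-d/2}\big(\Sub_z(R)+\Osc_z(R)\big)\qquad\text{if }Q_{\eta R}(y)\subseteq Q_R(z),
\end{equation}
where $C_0$ depends only on $d$. For the corrector term, this holds because the mean minimizes the $L^2$ deviation and the ratio of the volumes of the two cubes is $\eta^d$. For the other term, test the $H^{-1}$ norm with $\rho(\cdot-y)\in H^1_0(Q_R(z))$. Since $\|\nabla\rho\|_{L^2}=C(\eta R)^{-1-d/2}$,
\begin{equation*}
\big|\langle\theta\rangle_y-\bar\theta\big|\le R^{d/2}\,\|\theta-\bar\theta\|_{H^{-1}(Q_R(z))}\,\|\nabla\rho\|_{L^2}\le C\eta^{-1-d/2}\,\Osc_z(R).
\end{equation*}

Let $Z$ consist of the points of $\frac R2\mathbb Z^d$ at sup-norm distance at most $R/4$ from $\delta^{-1}B$. It has at most $C_B\epsilon^{-d}$ elements. Because $\eta\le\frac12$, every cube $Q_{\eta R}(y)$ with $y\in\delta^{-1}B$ lies in $Q_R(z)$ for some $z\in Z$.

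Set $\nu=\eta^{2+d/2}/(2C_0)$. By \eqref{E: scaling} and \eqref{E: subcube}, $\m^\delta$ is $(\epsilon,\eta)$-good on $B$ unless $\Sub_z(R)>\nu$ or $\Osc_z(R)>\nu$ for some $z\in Z$. A union bound and stationarity finish the proof.
\end{proof}

\section{Periodic and Uniformly Almost Periodic Media}\label{S: periodic}

Approximate correctors suffice for the arguments above. Suppose that \eqref{E: helmholtz} holds with an additional term $g_i\in L^2_{\rm loc}(\R^d;\R^d)$ on its right-hand side, and add $(\fint_{Q_\ell(y)}|g|^2)^{1/2}$ to $\Err^\m_y(\ell)$. Identity \eqref{E: helmholtz} was used only to derive \eqref{E: flux}. There the new term contributes $|\langle g_\xi\cdot\nabla f\rangle|\le C\eta|\xi|\langle|\nabla f|^2\rangle^{1/2}$, where $g_\xi=\sum_i\xi_ig_i$. Hence \eqref{E: flux}, Theorem \ref{T: comparison}, and Proposition \ref{P: gamma} remain valid. So does \eqref{E: scaling}, with $g$ rescaled to $g(\cdot/\delta)$.

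\begin{proof}[Proof of Corollary \ref{C: periodic}]
It suffices to find, for each $\eta\in(0,1]$, fields $(\phi,\sigma,g)$ such that
\begin{equation}\label{E: uniform}
\limsup_{R\to\infty}\,\sup_{y\in\R^d}\Err^\m_y(R)<\eta.
\end{equation}
Indeed, $\m^{\delta_j}$ is then $(\epsilon_j,\eta)$-good on $\R^d$ for all large $j$. We can let $\eta=\eta_j\to0$ slowly and apply Proposition \ref{P: gamma}.

The averages of a periodic or uniformly almost periodic function over $Q_R(y)$ converge to its mean value, uniformly in $y$. Approximating $\chi^2$ by step functions, we see that $\sup_y|\langle\theta\rangle_y-\bar\theta|\to0$ as the scale tends to infinity. If $a$ is periodic, then \eqref{E: helmholtz} has a periodic solution $(\phi,\sigma)\in H^1_{\rm loc}$ \cite[Chapter 1]{JKO}, and \eqref{E: uniform} follows with $g=0$.

Let $a$ be uniformly almost periodic. We recall the definition of $\bar a$ in this case \cite[Section 7.4]{JKO}. In the Besicovitch space $B^2$, the completion of the trigonometric polynomials in the mean-square norm, one has $a(e_i+P_i)=\bar ae_i+S_i$. Here $P_i$ is a limit of gradients of trigonometric polynomials, and $S_i$ is a limit of divergence-free trigonometric polynomials with mean zero.

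Each polynomial of the latter kind is the divergence of a skew-symmetric one, because
\begin{equation*}
b\,e^{\mathrm ik\cdot x}=\nabla\cdot\Big(\frac{b\otimes k-k\otimes b}{\mathrm i|k|^2}\,e^{\mathrm ik\cdot x}\Big)\qquad\text{if }b\cdot k=0,\ k\ne0.
\end{equation*}
We can therefore choose real trigonometric polynomials $\phi$ and $\sigma$ such that the remainder $g_i=a(e_i+\nabla\phi_i)-\bar ae_i-\nabla\cdot\sigma_i$ satisfies $\|g\|_{B^2}<\eta$. Since $(\phi,\sigma)$ is bounded and $|g|^2$ is uniformly almost periodic, \eqref{E: uniform} follows.
\end{proof}

\appendix

\section{Continuous Potentials}\label{A: continuous}

We show that Proposition \ref{P: gamma} holds without \eqref{E: lipschitz}. The same is then true of Theorem \ref{T: main} and both corollaries. Step 3 of its proof does not use \eqref{E: lipschitz}, so only the two $\Gamma$-convergence inequalities need to be checked. Let $w=\sqrt W$. The auxiliary potentials below are extended by $W$ outside $[-1,1]$.

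For the lower bound, let $w_k(t)=\min_{|s|\le1}(w(s)+k|s-t|)$ for $|t|\le1$. This function is Lipschitz, vanishes exactly at $\pm1$, and increases to $w$ as $k\to\infty$. Apply Proposition \ref{P: gamma} to the potential $w_k^2\le W$ and let $k\to\infty$.

For the upper bound, let $T_k(t)=T((1+1/k)t)$. The continuous function $w\circ T_k$ vanishes near $\pm1$. Hence there is a Lipschitz function $\hat w_k$ on $[-1,1]$ that vanishes exactly at $\pm1$ and satisfies
\begin{equation*}
w\circ T_k\le\hat w_k\le w\circ T_k+1/k.
\end{equation*}
Given $u\in BV(U;\{-1,1\})$, Proposition \ref{P: gamma} provides a recovery sequence $u_j$ for the potential $\hat w_k^2$, with values in $[-1,1]$. Then $T_k(u_j)\to u$ in $L^1(U)$. The energy of $T_k(u_j)$ with potential $W$ is at most $(1+1/k)^2$ times that of $u_j$ with potential $\hat w_k^2$. Since $\hat w_k\to w$ uniformly on $[-1,1]$, a diagonal argument in $k$ concludes the proof.

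\end{document}
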